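\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\sE}{\mathscr E}
\newcommand{\sP}{\mathscr P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Mbar}{\overline{\mathcal M}_{\mathrm{ell}}}
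\newcommand{\Mell}{\mathcal M_{\mathrm{ell}}}
\newcommand{\Op}{\mathcal Op^{\mathrm{Zzz\ldots}}}
\newcommand{\MOp}{\mathcal{MO}p^{\mathrm{Zzz\ldots}}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\om}{\underline{\omega}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\title[Dormant opers on elliptic curves]{Dormant opers on elliptic curves in every characteristic and at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple group of adjoint type with Coxeter number $h$. Karube and Wakabayashi showed that the moduli stack of dormant $G$-opers on stable elliptic curves is connected in characteristic $p>2h$. We prove that it is nonempty and connected exactly when $p>h$. In that range we identify it with the critical locus of an explicit polynomial, and we determine its supersingular fibers, its normalization and its irreducible components. We then treat higher level and prime-power characteristic for all $G$ and $p$. Canonical diagonal liftings exist and are unique on every elliptic curve, apart from one case: $G=\PGL_p$ on supersingular curves in characteristic $p^2$.
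\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dormant opers}

A $G$-oper on a curve is a $G$-bundle with a connection and a Borel reduction satisfying a transversality condition (cf.~\cite{DS}, \cite{BD}). In characteristic $p$, it is called \emph{dormant} if its $p$-curvature is zero. Dormant opers on hyperbolic curves were studied by Mochizuki \cite{Moc} for $\PGL_2$, and by Joshi--Pauly \cite{JP} and Wakabayashi \cite{Wak1} in higher rank.

Wakabayashi \cite{Wak2} also developed dormant opers of higher level and in characteristic $p^N$, and related the two by an operation called \emph{diagonal reduction}. For $\PGL_2$ on a general hyperbolic curve, he proved that this operation is bijective. The moduli spaces for $\PGL_2$ are known to be irreducible when nonempty (cf.~\cite{Moc}, \cite{Wak3}), and their genera in type $(0,4)$ are computed in \cite{AMW}.

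\subsection{Previous work on elliptic curves}

Let $k$ be an algebraically closed field of characteristic $p$. Let $G$ be a simple group of adjoint type, with Cartan subalgebra $\ft$, Weyl group $W$ and Coxeter number $h$. Write $\Mbar$ for the stack of stable elliptic curves over $k$. The stacks of such curves with a dormant generic Miura $G$-oper, and with a dormant $G$-oper, come with projections
\[
\MOp_G\xrightarrow{\ \Xi_G\ }\Op_G\xrightarrow{\ \Pi_G\ }\Mbar .
\]

Our starting point is the work of Karube and Wakabayashi \cite{KW}. Assuming $p>2h$, they prove the following (cf.~\cite[Theorems 1--3]{KW}). The morphism $\Pi_G$ is finite, and it has one point over each supersingular curve. Over the ordinary locus, $\Pi_G$ is \'etale of degree $\sharp(\ft_{\mathrm{reg}}(\FF_p)/W)$ and $\Xi_G$ is a $W$-covering. Both stacks are connected. They also prove that diagonal reduction is bijective when the curve is ordinary and $G=\PGL_n$ with $n$ small relative to $p$ (cf.~\cite[Theorem 4]{KW}).

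This paper finds the exact range in which these statements hold, and describes the moduli stacks by equations.

\subsection{Results of this paper I: The moduli space in every characteristic}

Let $\Phi$ be the root system of $G$. Let $1=e_1\le\dots\le e_\ell=h-1$ be its exponents, and put $d_i:=e_i+1$. For $p>h$ we set
\[
C(z)=\sum_j c_jz^j:=\prod_{i=1}^{\ell}\frac{1-z^{p-e_i}}{1-z^{d_i}} .
\]
This is the rational Catalan polynomial of $W$ with parameter $p-h$ (cf.~\cite{Hai}, \cite{BR}). We write $\om$ for the Hodge bundle on $\Mbar$, and $H$ for the Hasse invariant, a section of $\om^{p-1}$.

\begin{intthm}[cf.~Propositions \ref{small}, \ref{border} and Theorem \ref{global}]\label{A}
The stack $\Op_G$ is empty if $p<h$, disconnected if $p=h$, and nonempty and connected if $p>h$. For $p>h$, the following assertions hold.
\begin{itemize}
\item[(i)] Inside the stack of all $G$-opers, which is a bundle over $\Mbar$ with fiber $\ft/\!\!/W$, the stack $\Op_G$ is the fiberwise critical locus of
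\[
P:=\sum_{\alpha\in\Phi}\Bigl(\alpha^{p+1}-\frac H2\,\alpha^2\Bigr).
\]
\item[(ii)] $\Op_G$ is reduced, and $\Pi_G$ is a finite flat local complete intersection morphism of degree $C(1)$. Moreover $\Pi_{G*}\cO\cong\bigoplus_j(\om^{-j})^{\oplus c_j}$.
\item[(iii)] $\Pi_G$ is \'etale over the ordinary locus. Each supersingular fiber is the spectrum of the Milnor algebra of $\sum_\alpha\alpha^{p+1}$ on $\ft/\!\!/W$, a local algebra with Hilbert series $C(z)$.
\item[(iv)] $\MOp_G$ is reduced and connected. The morphism $\Xi_G$ is finite flat of degree $\sharp W$, and it is a $W$-torsor over the ordinary locus.
\end{itemize}
\end{intthm}

The presentation in (i) resembles Gepner's description of fusion rings by a potential \cite{Gep}.

For a divisor $d$ of $p-1$, let $\overline\cI(d)$ be the covering of $\Mbar$ defined by $\xi^{(p-1)/d}=H$, with $\xi\in\om^{d}$. Thus $\overline\cI(1)$ is the compactified Igusa curve of level $p$, and $\overline\cI(d)$ is a quotient of it.

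\begin{intthm}[cf.~Theorems \ref{comp} and \ref{irr}]\label{B}
Suppose that $p>h$.
\begin{itemize}
\item[(i)] The normalization of $\Op_G$ is a disjoint union of curves $\overline\cI(d)$. The number of irreducible components is $\sum_{(p-1)\mid j}c_j$.
\item[(ii)] $\MOp_G$ has $\prod_{i\ge2}(p-e_i)$ irreducible components, each isomorphic to $\overline\cI(1)$.
\item[(iii)] $\Op_G$ is irreducible if and only if it is smooth. This happens exactly when $\ell=1$, or $p=h+1$, or the pair formed by the type of $G$ and $p$ is one of $(A_\ell,\ell+3)$, $(B_\ell,2\ell+3)$, $(C_\ell,2\ell+3)$, $(G_2,11)$.
\end{itemize}
\end{intthm}

\subsection{Results of this paper II: Canonical diagonal liftings for all groups and all elliptic curves}

Let $\Lambda$ be the cocharacter lattice of $G$, and put
\[
\Lambda_N:=\{\lambda\in\Lambda/p^N\Lambda \mid \alpha(\lambda)\not\equiv0 \bmod p\ \text{ for all }\alpha\in\Phi\}.
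\]
In particular $\Lambda_1=\ft_{\mathrm{reg}}(\FF_p)$. Let $L,M$ be positive integers and set $N:=L+M-1$. Let $R$ be an artinian local ring with residue field $k$ which is flat over $\ZZ/p^L\ZZ$, for example the ring $\mathbb W_L(k)$ of truncated Witt vectors. For an elliptic curve $X/R$, diagonal reduction sends dormant $G$-opers of level $M$ on $X$ to dormant $G$-opers of level $N$ on $X\otimes R/pR$.

\begin{intthm}[cf.~Propositions \ref{ord}, \ref{ss} and Theorem \ref{diag}]\label{C}
Let $G$ and $p$ be arbitrary, and suppose that $N\ge2$.
\begin{itemize}
\item[(i)] If $X_k$ is ordinary, then the dormant $G$-opers of level $M$ on $X$ are classified by $\Lambda_N/W$.
\item[(ii)] If $X_k$ is supersingular, then there are none, unless $G=\PGL_p$ and $N=2$.
\item[(iii)] Diagonal reduction is bijective, unless $G=\PGL_p$, $(L,M)=(2,1)$ and $X_k$ is supersingular. In that case it fails to be bijective for every such $X$ over $\mathbb W_2(k)$.
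\end{itemize}
For generic Miura opers the same holds with $\Lambda_N$ in place of $\Lambda_N/W$, and with no exceptional case.
\end{intthm}

Finally, the connectedness theorem does not extend to higher level. Let $\Op_{G,N}$ be the stack of smooth elliptic curves over $k$-schemes with a dormant $G$-oper of level $N$. Let $\varphi$ be Euler's function, and put $\zeta_d:=e^{2\pi\sqrt{-1}/d}$ and $m(d):=\sharp\{i: d\mid d_i\}$.

\begin{intthm}[cf.~Theorem \ref{higher}]\label{D}
Suppose that $p>h$ and $N\ge2$. Then $\Op_{G,N}$ is a finite \'etale covering of the ordinary locus $\Mell^{\mathrm{ord}}$, of degree $p^{\ell(N-1)}C(1)$. It has exactly
\[
\frac1{p-1}\sum_{d\mid p-1}\varphi(d)\,C(\zeta_d)\,p^{(N-1)(m(d)-1)}
\]
connected components. It is connected if and only if $G=\PGL_2$.
\end{intthm}

For $\PGL_2$, dormant opers of higher level are Hoshi's Frobenius-projective structures \cite{Hos1}; see \cite{Hos2} for level two in characteristic two. The role of ordinariness for higher-level structures on abelian varieties appears in \cite[\S4.8]{Wak4}, and the analogy with Igusa structures in \cite{Wak3}. The main content of Theorems \ref{C} and \ref{D} is therefore the case of higher rank. Our method relies on the invariant vector field of an elliptic curve. It does not settle connectedness in higher rank for hyperbolic curves.

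\subsection{Notation and Conventions}

Schemes are locally noetherian. We regard $G$ as a split group over $\ZZ$. We fix a maximal torus $T$ and opposite Borel subgroups $B=TU$ and $B^-=TU^-$. Lie algebras are denoted by the corresponding Gothic letters, and $\g=\bigoplus_j\g_j$ is the grading by height. For a positive root $\alpha$, let $f_\alpha$ be a Chevalley basis vector of weight $-\alpha$. We put $f:=\sum_{\alpha\text{ simple}}f_\alpha$.

Since $h$ is even and at least $4$ outside type $A$, the equality $p=h$ means that $G=\PGL_p$. The $N$-th relative Frobenius morphism is written $F^N:X\to X^{(N)}$, and its kernel on an elliptic curve is written $X[F^N]$.

\section{Opers and Miura opers in arbitrary characteristic}

This section sets up opers on elliptic curves with no condition on $p$, and then settles the cases $p<h$ and $p=h$.

\subsection{Constant opers}\label{constant}

Let $X/S$ be a stable elliptic curve with dualizing sheaf $\Omega$. As in \cite{KW}, connections take values in $\Omega$, so they have no pole at the marked point. Suppose that $\delta$ is a global generator of $\Omega$, and let $\partial$ be the dual derivation.

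The simple roots form a basis of the character group of $T$. Hence the oper condition and $\delta$ trivialize the $T$-bundle underlying an oper. A $G$-oper is therefore the same as a $U$-bundle, together with a connection on the induced $G$-bundle which in local trivializations has the form
\[
\partial+x,\qquad x\in f+\fb\otimes\cO_X .
\]
We call the oper \textbf{constant} if this $U$-bundle is trivial. In a global trivialization we then have $x\in f+\fb(S)$, because every function on $X$ comes from $S$. In characteristic $p$ we have $\partial^{p}=H\partial$, and the $p$-curvature of a constant oper is
\begin{equation}\label{pcurv}
x^{[p]}-Hx .
\end{equation}

A generic Miura oper has in addition a horizontal $B^-$-reduction which is everywhere opposite to the $B$-reduction. This reduction meets the $U$-bundle in a section. So a generic Miura oper is canonically constant, with
\[
x\in(f+\fb(S))\cap\fb^-(S)=f+\ft(S).
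\]

\subsection{Regular elements}

Let $R$ be a local ring. We call $a\in\ft(R)$ \textbf{regular} if $\alpha(a)$ is a unit for every root $\alpha$. For such $a$, induction on the height shows that the orbit maps $U\to a+\fu$ and $U^-\to a+\fu^-$ are isomorphisms. Let $n_a\in U^-(R)$ be the element with $\Ad(n_a)a=f+a$.

\begin{lemma}\label{reg}
Let $a\in\ft(R)$ be regular and let $g\in G(R)$.
\begin{itemize}
\item[(i)] If $\Ad(g)a\in\ft(R)$, then $g\in\dot wT(R)$ for some $w\in W$.
\item[(ii)] If $\Ad(g)a\in f+\fb(R)$, then $g\in U(R)\,n_a\,T(R)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The translates $\dot wUU^-T$ of the big cell cover $G$. So we may assume that $g=un\tau$ with $u\in U(R)$, $n\in U^-(R)$ and $\tau\in T(R)$. Put $a':=\Ad(g)a$. Then $\Ad(n)a=\Ad(u^{-1})a'$ lies in $(a+\fu^-)\cap(a'+\fu)$. This forces $a=a'$ and $n=u=1$.

(ii) Over the residue field, write $g=b\dot wn$ with $b\in B$ and $n\in U^-$. The element $\Ad(\dot wn)a$ lies in $\Ad(\dot w)\fb^-$ and in $\Ad(b^{-1})(f+\fb)$. So it has a nonzero component of weight $-\alpha$ for each simple root $\alpha$, and this forces $w=1$. Hence $g=un\tau$ over $R$, as in (i). Now $\Ad(n)a$ lies in $(a+\fu^-)\cap(f+\fb)=\{f+a\}$, so $n=n_a$.
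\end{proof}

\subsection{The case of $p>h$}\label{large}

We use the following facts over $k$. They hold whenever $p$ is very good for $G$ (cf.~\cite[\S2.3, \S3.1, Proposition 3.2.1, Theorem 3.2.2]{Ric}).
\begin{itemize}
\item[(K1)] The map $\ad f:\fu\to\fb$ is injective, and $\dim\ker(\ad x)=\ell$ for every $x\in f+\fb$.
\item[(K2)] One has $\g/\!\!/G=\ft/\!\!/W=:\fc$; let $\chi:\g\to\fc$ be the quotient map. If $\fv$ is a graded complement of $[f,\fu]$ in $\fb$, then the action map $U\times(f+\fv)\to f+\fb$ and the map $\chi:f+\fv\to\fc$ are isomorphisms.
\end{itemize}
Conjugation by a strictly dominant cocharacter contracts $f$, so $\chi(f+t)=\chi(t)$ for $t\in\ft$.

Now suppose that $p>h$. Then $p$ is very good and prime to $\sharp W=\prod_i d_i$. Hence $k[\fc]=k[u_1,\dots,u_\ell]$ with $\deg u_i=d_i$, and $k[\ft]$ is free of rank $\sharp W$ over $k[\fc]$. The Killing form $\kappa$ is nondegenerate (cf.~\cite[I.4.8]{SS}).

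The next lemma is the normal form of Drinfeld and Sokolov \cite{DS}.

\begin{lemma}\label{normal}
Suppose that $p>h$ and that $S$ is a $k$-scheme. Then the $U$-bundle of a $G$-oper on $X$ has a unique trivialization in which $x\in f+\fv(S)$.
\end{lemma}

\begin{proof}
Let $j\ge0$. Take a local section of $U$ involving only roots of height $\ge j+1$, with leading term $y\in\g_{j+1}\otimes\cO_X$. As a gauge transformation, it fixes the components of $x$ of degree $<j$ and adds $[y,f]$ to the component of degree $j$. By (K1) and induction on $j$, there is locally a unique trivialization with $x\in f+\fv\otimes\cO_X$. By uniqueness, these trivializations glue.
\end{proof}

Let $\cN\to\Mbar$ be the $\Gm$-torsor of pairs $(X,\delta)$. After pull-back to $\cN$, the stacks of generic Miura opers and of opers become $\cN\times\ft$ and $\cN\times\fc$, and the map between them is $\chi$. Replacing $\delta$ with $c^{-1}\delta$ multiplies $t\in\ft$ by $c$, the function $u_i$ by $c^{d_i}$, and $H$ by $c^{p-1}$. For $p>2h$, this description is in \cite[\S2]{KW}.

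\subsection{The case of $p<h$}

\begin{prop}\label{small}
If $p<h$, then there is no dormant $G$-oper.
\end{prop}

\begin{proof}
Locally, the $p$-curvature is $(\partial+x)^p-H(\partial+x)$ with $x\in f+\fb\otimes\cO_X$. By Jacobson's formula, its component of degree $-p$ is $f^{[p]}$. So it suffices to show that $f^{[p]}\neq0$.

If $p$ is very good, then $(\ad f)^p:\g_p\to\g_0$ is injective by (K1). Since $p\le h-1$, we have $\g_p\ne0$, and the claim follows.

Suppose that $p$ is not very good. The projection from $\fu^-$ onto the corresponding algebra of a standard Levi subgroup respects $p$-th powers. So it is enough to prove the claim for one connected subdiagram of the Dynkin diagram. There is a subdiagram of type $A_p$, to which the previous paragraph applies, except in the cases $(B_2,2)$, $(G_2,2)$, $(G_2,3)$ and $(F_4,3)$. In the last case the previous paragraph applies to the subdiagram $B_2$. In the other three cases, let $\alpha$ be the short simple root and $\beta$ the long one. The component of $f^{[p]}$ of weight $-(p-1)\alpha-\beta$ is
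\[
(\ad f_\alpha)^{p-1}f_\beta=\pm(p-1)!\,f_{(p-1)\alpha+\beta}\ne0 .\qedhere
\]
\end{proof}

\subsection{The case of $p=h$}\label{equal}

Let $G=\PGL_p$. Consider a constant dormant oper over $k$, and lift $x$ to a matrix $\tilde x$. By \eqref{pcurv}, the matrix $\tilde x^p-H\tilde x$ is a scalar. After adding a scalar to $\tilde x$, we may assume that it is zero. Since $\tilde x$ has a cyclic vector,
\begin{equation}\label{charpoly}
\det(t-\tilde x)=t^p-Ht .
\end{equation}

Let $X/k$ be a smooth elliptic curve and $\cL$ a line bundle on it. The bundle $F^*F_*\cL$ is the jet bundle $J^{p-1}(\cL)$. With its canonical connection and its jet filtration, it is a dormant $\GL_p$-oper (cf.~\cite[\S5.3]{JRXY}). Write $\sE(\cL)$ for its projectivization.

\begin{prop}\label{border}
A smooth elliptic curve over $k$ carries exactly $p$ dormant $\PGL_p$-opers. They are the $\sE(\cL)$, indexed by $\deg\cL\bmod p$, and $\sE(\cL)$ is constant when $p\mid\deg\cL$. These $p$ opers lie in distinct connected components of $\Op_{\PGL_p}$.
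\end{prop}

\begin{proof}
By Cartier descent and Tsen's theorem, the flat bundle of a dormant oper is the projectivization of $F^*\cV$, for a vector bundle $\cV$ on $X^{(1)}$. Let $F^*\cV\to\cL$ be the rank one quotient in the flag. It is adjoint to a map $\cV\to F_*\cL$, whose pull-back $F^*\cV\to J^{p-1}(\cL)$ is a filtered isomorphism by the oper condition. So the oper is $\sE(\cL)$.

Twisting $\cL$ by $F^*\Pic(X^{(1)})$ does not change $\sE(\cL)$, and this group consists of all line bundles of degree divisible by $p$. Hence there are at most $p$ dormant opers. The isomorphism $X\times_{X^{(1)}}X\cong X\times X[F]$ shows that $\sE(\cO_X)$ is constant.

The nodal curve also carries at most $p$ dormant opers. Indeed, the $U$-bundle becomes trivial on the normalization $\mathbb P^1$. So, taking $H=1$, an oper is given by a constant $x$ and a gluing element $u\in U(k)$ with $\Ad(u)x=x$. The group $U$ acts freely on the matrices that lift elements of $f+\fb$, and each orbit contains one companion matrix. By \eqref{charpoly}, we may therefore fix $\tilde x$. Then $u\tilde xu^{-1}=\tilde x+b$ with $b\in\FF_p$, and $b$ determines $u$.

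We now define a regular function on $\Op_{\PGL_p}$, which is an algebraic stack locally of finite type over $k$. The $B$-bundle of an oper on $\pi:X\to S$ lifts canonically to a flagged vector bundle $\cF\supset\cF^1\supset\cdots$ with $\cF/\cF^1=\cO_X$. The oper condition identifies $\cF^1/\cF^2$ with $\Omega$. So the extension class of $\cF/\cF^2$ is a section of $R^1\pi_*\Omega=\cO_S$.

For $\sE(\cL)$, this class is the Atiyah class of $\cL$, up to a sign independent of $\cL$. Its value is thus $\pm\deg\cL\in k$. Hence our function takes finitely many values on $k$-points, and it separates the $p$ opers above. This proves the proposition.
\end{proof}

\section{Moduli space of dormant opers on elliptic curves}

In this section we assume that $p>h$. We find equations for the dormant locus, and deduce Theorems \ref{A} and \ref{B}.

\subsection{The $p$-curvature as a gradient}

Regard $H$ as a coordinate of degree $p-1$ on $\mathbb A^1$. The polynomial $P$ of Theorem \ref{A} is the restriction to $\ft$ of the invariant function
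\[
P(x,H)=\tr\bigl((\ad x)^{p+1}\bigr)-\tfrac H2\tr\bigl((\ad x)^2\bigr).
\]
So $P$ is a homogeneous element of $k[u_1,\dots,u_\ell,H]$ of degree $p+1$. Its derivative $P_i:=\partial P/\partial u_i$ has degree $p-e_i>0$. We set
\[
A:=k[u_1,\dots,u_\ell,H]/(P_1,\dots,P_\ell),\qquad Z:=\Spec A,\qquad \widehat Z:=Z\times_\fc\ft .
\]
We write $Z_c$ and $\widehat Z_c$ for the fibers over $H=c$.

\begin{prop}\label{grad}
The closed subscheme of $(f+\fb)\times\mathbb A^1$ defined by $x^{[p]}=Hx$ is the inverse image of $Z$.
\end{prop}

\begin{proof}
The derivative of $P$ at $x$ in the direction $y\in\g$ is
\[
(p+1)\tr\bigl((\ad x)^p\ad y\bigr)-H\tr(\ad x\,\ad y)=\kappa(x^{[p]}-Hx,\,y).
\]
Since $\kappa$ is nondegenerate, the subscheme in question is defined by the vanishing of $dP=\sum_iP_i\,du_i$, viewed as a function with values in $\g^*$. By (K2), the covectors $du_1,\dots,du_\ell$ are linearly independent at every point of $f+\fb$. So its ideal is generated by the $P_i$.
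\end{proof}

\begin{prop}\label{model}
\begin{itemize}
\item[(i)] The sequence $P_1,\dots,P_\ell,H$ is regular. The algebra $A$ is a finite graded free $k[H]$-module, and $A/HA$ has Hilbert series $C(z)$.
\item[(ii)] One has $\widehat Z_1=\Lambda_1$ and $Z_1=\Lambda_1/W$ as reduced schemes, and $W$ acts freely on $\Lambda_1$.
\item[(iii)] The schemes $Z$ and $\widehat Z$ are reduced, and they are \'etale over $\mathbb A^1\setminus\{0\}$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{grad}, the scheme $\widehat Z$ is defined by $(f+t)^{[p]}=H(f+t)$. The projection $\fb^-\to\ft$ respects $p$-th powers. Therefore
\begin{equation}\label{toral}
t^{[p]}=Ht\quad\text{on }\widehat Z .
\end{equation}

(i) By \eqref{toral}, the only $k$-point of $\widehat Z_0$ is the origin, and so the same holds for $Z_0$. Thus $P_1,\dots,P_\ell,H$ is a homogeneous system of parameters in a polynomial ring in $\ell+1$ variables. It is therefore a regular sequence, and the remaining claims follow.

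(ii) By \eqref{toral}, $\widehat Z_1$ is a closed subscheme of the finite reduced scheme $\ft(\FF_p)$. Let $t\in\ft(\FF_p)$. If $t$ is regular, then $f+t$ is conjugate to $t$, so $t\in\widehat Z_1$.

Conversely, let $t\in\widehat Z_1$. Then $\ad(f+t)$ equals its own $p$-th power, so it is diagonalizable. It has the same characteristic polynomial as $\ad t$. Hence $\dim\ker(\ad t)=\dim\ker\ad(f+t)=\ell$ by (K1), and $t$ is regular. This proves $\widehat Z_1=\Lambda_1$ (compare \cite[\S3]{KW}).

The map $\widehat Z_1\to Z_1$ is finite flat of degree $\sharp W$, and its fibers are $W$-orbits. So $Z_1$ is reduced and the orbits are free.

(iii) By homogeneity and (ii), all fibers over $H\ne0$ are reduced. Together with flatness, this gives \'etaleness. Both coordinate rings are free over $k[H]$, so they embed in their localizations at $H$, which are reduced.
\end{proof}

\subsection{Global structure of the moduli stacks}

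The morphism $H:\cN\to\mathbb A^1$ is smooth. Where $H\neq0$, this holds because $H$ has weight $p-1$, which is prime to $p$. Along $H=0$, it is Igusa's theorem that the Hasse invariant has simple zeros (cf.~\cite[Theorem 12.4.3]{KM}).

\begin{thm}\label{global}
There are $\Gm$-equivariant isomorphisms
\begin{equation}\label{pullback}
\cN\times_{\Mbar}\Op_G\cong\cN\times_{\mathbb A^1}Z,\qquad
\cN\times_{\Mbar}\MOp_G\cong\cN\times_{\mathbb A^1}\widehat Z .
\end{equation}
The stack $\Op_G$ is nonempty and connected, and assertions {\rm(i)--(iv)} of Theorem \ref{A} hold.
\end{thm}

\begin{proof}
The isomorphisms and assertion (i) follow from \S\ref{large}, formula \eqref{pcurv} and Proposition \ref{grad}. The claims about $\Pi_G$, $\Xi_G$ and their fibers follow from Proposition \ref{model} by base change and descent. In particular, each element of degree $j$ in a homogeneous $k[H]$-basis of $A$ contributes a summand $\om^{-j}$ to $\Pi_{G*}\cO$. Both stacks are reduced because $Z$ and $\widehat Z$ are reduced and $H$ is smooth.

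Both stacks are finite and flat over the connected stack $\Mbar$, so each connected component surjects onto $\Mbar$. A supersingular fiber has just one point. Hence there is only one component.
\end{proof}

The same argument shows that both stacks remain connected over the locus $\Mell$ of smooth curves.

\subsection{Irreducible components}

The group $\FF_p^\times$ acts on $\Lambda_1/W$ by scalars. We count its fixed points by comparing two fibers of $Z$. This method is familiar from the theory of cyclic sieving (cf.~\cite{BR}, \cite{ARR}).

\begin{lemma}\label{sieve}
An element of $\FF_p^\times$ of order $d$ has $C(\zeta_d)$ fixed points on $\Lambda_1/W$. The number of orbits is $\sum_{(p-1)\mid j}c_j$.
\end{lemma}

\begin{proof}
The group $\FF_p^\times\subset\Gm$ fixes $H$, so it acts on $A/(H-1)$. By Proposition \ref{model}(ii), this is the permutation module of $\Lambda_1/W$. A homogeneous basis of $A$ shows that it is also the sum over $j$ of $c_j$ copies of the character $c\mapsto c^j$. Since $p\nmid p-1$, comparing Brauer characters gives the first claim. Comparing invariants gives the second.
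\end{proof}

\begin{thm}\label{comp}
The normalization of $\Op_G$ is $\coprod_o\overline\cI(d_o)$. Here $o$ runs over the $\FF_p^\times$-orbits in $\Lambda_1/W$, and $d_o$ is the order of the stabilizer. Assertions {\rm(i)} and {\rm(ii)} of Theorem \ref{B} hold.
\end{thm}

\begin{proof}
For $\mu\in\Lambda_1$, the map $\eta\mapsto(\eta\mu,\eta^{p-1})$ is a closed immersion $\mathbb A^1\to\widehat Z$. By Proposition \ref{model} and homogeneity, these curves are the irreducible components of $\widehat Z$. They are indexed by $\Lambda_1/\FF_p^\times$. This set has $\sharp W\cdot C(1)/(p-1)=\prod_{i\ge2}(p-e_i)$ elements.

Their images are the irreducible components of $Z$, and these are indexed by the orbits $o$. The map from $\mathbb A^1$ to the component $Z_o$ factors through $\xi=\eta^{d_o}$. The $\xi$-line and $Z_o$ both have degree $\sharp o=(p-1)/d_o$ over the $H$-line. So the $\xi$-line is the normalization of $Z_o$.

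Normalization commutes with the smooth base change \eqref{pullback}, which turns the $\xi$-line into $\overline\cI(d_o)$. Each $\overline\cI(d)$ is smooth. It is also connected, being totally ramified at the supersingular points. So it is irreducible, and Lemma \ref{sieve} completes the proof.
\end{proof}

\begin{thm}\label{irr}
Assertion {\rm(iii)} of Theorem \ref{B} holds.
\end{thm}

\begin{proof}
Since $\Op_G$ is connected, smoothness implies irreducibility.

Suppose that $\Op_G$ is irreducible, so that $\FF_p^\times$ is transitive on $\Lambda_1/W$. The sum $\check\rho$ of the fundamental coweights lies in $\Lambda_1$, because all heights of roots are smaller than $p$. Its class is fixed by $-1$. Hence $C(1)\le(p-1)/2$, that is,
\[
r(p):=\prod_{i\ge2}\frac{p-e_i}{d_i}\le1 .
\]
Assume that $\ell\ge2$ and $p>h+1$. Then $r$ is strictly increasing as a function of a real variable $p>h$. Moreover $p\ge p_0$, where $p_0$ is given by the following table.
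\[
\begin{array}{c|cccccccc}
 &A_\ell&B_\ell,C_\ell&D_\ell&G_2&F_4&E_6&E_7&E_8\\ \hline
p_0&\ell+3&2\ell+3&2\ell+1&11&17&17&23&37\\
r(p_0)&1&1&(\ell+2)/\ell&1&5/4&13/4&2&13/6
\end{array}
\]
So only the listed cases remain.

It remains to prove smoothness in those cases. If $p=h+1$, then $C(z)=1$ and $A=k[H]$. In the other cases, the multisets $\{p-e_i\}_{i\ge2}$ and $\{d_i\}_{i\ge2}$ coincide. So $A$ has Hilbert series $1/(1-z^2)$. Being reduced, $A$ is a polynomial ring in one variable of degree $2$. In every listed case $Z$ is therefore smooth, and so is $\Op_G$ by \eqref{pullback}.
\end{proof}

\section{Canonical diagonal liftings}

In this section $p$ is again arbitrary. We classify dormant opers of higher level and in prime-power characteristic, and prove Theorems \ref{C} and \ref{D}. Let $L$, $M$, $N=L+M-1$, $R$ and $X/R$ be as in the Introduction.

\subsection{Dormant structures of finite level}\label{levels}

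Let $D\subset X$ be the infinitesimal neighborhood of the origin of order $p^{M-1}$. Let $\cO^\nabla\subset\cO_X$ be the \'etale subsheaf of functions $\phi$ such that $\phi(y+z)=\phi(y)$ for $z\in D$. In a local coordinate $t$, these are the functions killed by the divided derivatives $\partial_t^{[i]}$ with $1\le i\le p^{M-1}$. Together with $\cO_X$, those operators generate Berthelot's ring $\mathcal D^{(M-1)}$ (cf.~\cite[\S2.2]{Ber}).

\begin{defi}
A \textbf{dormant structure of level $M$} on a $G$-bundle is a $G(\cO^\nabla)$-subtorsor of its \'etale sheaf of sections. The sections of this subtorsor are called \textbf{horizontal}; they determine a connection.

A \textbf{dormant $G$-oper of level $M$} is a $G$-oper together with a dormant structure of level $M$ which induces its connection. For a generic Miura oper, we also require the $B^-$-reduction to have horizontal sections locally.
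\end{defi}

In other words, a dormant structure is a locally trivial $\mathcal D^{(M-1)}$-structure. For $\PGL_n$ with $n<p$, this is the principal bundle form of the definition in \cite[\S4]{KW}. When $L=1$ we have $\cO^\nabla=\cO_{X^{(M)}}$. A dormant structure is then a descent of the bundle along $F^M$, and this makes sense over any $k$-scheme.

\begin{lemma}\label{binom}
An integer $j\ge0$ satisfies $\binom ji\equiv0\bmod p^L$ for all $1\le i\le p^{M-1}$ if and only if $p^N\mid j$.
\end{lemma}

\begin{proof}
The identity $\binom ji=\frac ji\binom{j-1}{i-1}$ gives the ``if'' part. Suppose that $j$ has $p$-adic valuation $v<N$. Take $i=p^m$ with $m:=\min(v,M-1)$. Then $\binom{j-1}{i-1}$ is prime to $p$ by Lucas's theorem. So $\binom ji$ has valuation $v-m<L$.
\end{proof}

Let $\sum_j a_jt^j$ be the expansion of a section of $\cO^\nabla$ along an $R$-point. If $p^N\nmid j$, then $p^{L-1}a_j=0$ by Lemma \ref{binom}, and so $a_j\in pR$ by flatness. Thus, modulo $p$, sections of $\cO^\nabla$ come from the $N$-th Frobenius twist. The reductions of the horizontal sections of a dormant structure of level $M$ therefore generate a dormant structure of level $N$ on $X\otimes R/pR$. This is the \textbf{diagonal reduction}, introduced in \cite{Wak2} for $M=1$.

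Consider a dormant structure on the trivial bundle. The expression $s(y)s(y+z)^{-1}$ does not depend on the horizontal section $s$, so it defines a morphism $X\times D\to G$. Since $G$ is affine, this morphism factors through some $\epsilon:D\to G$. The horizontal sections are exactly the solutions of
\begin{equation}\label{eps}
s(y+z)=\epsilon(z)^{-1}s(y)\qquad(z\in D).
\end{equation}
The connection is $\partial+x$, where $x=-\partial s\cdot s^{-1}=d\epsilon(\partial)$. Differentiating \eqref{eps} in $y$ along the invariant vector field $\partial$ gives
\begin{equation}\label{commute}
\Ad(\epsilon)x=x .
\end{equation}
When $L=1$, we may replace $D$ with $X[F^M]$. By descent, dormant structures on the trivial bundle then correspond to homomorphisms $\epsilon:X[F^M]\to G$.

\begin{lemma}\label{closed}
Suppose that $N\ge2$. Then a dormant $G$-oper of level $M$ on $X$ is constant on $X_k$. If $X_k$ is ordinary, then the corresponding element $\bar x\in f+\fb(k)$ is conjugate to a regular element of $\ft(k)$.
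\end{lemma}

\begin{proof}
By Proposition \ref{small}, we have $p\ge h$. If $p>h$, the first claim is Lemma \ref{normal}. By (K2), $\bar x$ is conjugate to some $f+t$. In the ordinary case $t$ is regular by Proposition \ref{model}(ii), which gives the second claim.

Let $p=h$. By diagonal reduction and Tsen's theorem, the bundle $\cV\cong F_*\cL$ in the proof of Proposition \ref{border} can be chosen to be a Frobenius pull-back. Then $\deg\cL=\deg F_*\cL$ is divisible by $p$, so the oper is constant. The second claim follows from \eqref{charpoly}.
\end{proof}

\subsection{The case of ordinary curves}

Suppose that $X_k$ is ordinary. Since $R$ is artinian with algebraically closed residue field, the formal group of $X$ is isomorphic to $\widehat{\mathbb G}_m$. Fix a multiplicative coordinate $q$, and take $\delta=dq/q$. The identity component $K$ of $X[p^N]$ is then $\mu_{p^N}$, so $\Hom(K,T)=\Lambda/p^N\Lambda$. By Lemma \ref{binom},
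\begin{equation}\label{DK}
q^j|_D=1\iff p^N\mid j .
\end{equation}
In particular $D\subset K$, and a homomorphism $K\to T$ is determined by its restriction to $D$.

Let $\lambda\in\Lambda_N$. The $K$-torsor $X\to X/K$ and $\lambda$ define a $T$-bundle on $X/K$, which is locally trivial. So there exist local maps $s$ from $X$ to $T$ such that
\begin{equation}\label{eigen}
s(y+z)=\lambda(z)^{-1}s(y)\qquad(z\in K).
\end{equation}
Hence $\epsilon:=\lambda|_D$ defines a dormant structure $\sP_\lambda$ of level $M$ on the trivial $G$-bundle. Its connection is $\partial+a$, where $a\in\ft(R)$ is the image of $\lambda$.

Left translation by $n_a$ changes this connection to $\partial+f+a$. With the standard reductions to $B$ and $B^-$, we obtain a dormant generic Miura oper $\widehat\sE_\lambda:=n_a\sP_\lambda$ of level $M$. Let $\sE_\lambda$ be the underlying oper.

\begin{lemma}\label{rigid}
Let $a\in\ft(R)$ be regular. Every dormant structure of level $M$ on the trivial bundle with connection $\partial+a$ equals $\sP_\lambda$ for a unique $\lambda\in\Lambda_N$.
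\end{lemma}

\begin{proof}
Apply Lemma \ref{reg}(i) to \eqref{commute}, over the local ring $\cO(D)$. Since $\epsilon$ sends the origin to $1$, it takes values in $T$.

Choose a horizontal section $s\in G(R[\![q-1]\!])$ with value $1$ at the origin. Let $\alpha$ be a simple root, and let $v(q)$ be the diagonal matrix coefficient of $\Ad(s)$ on the root space of $\alpha$. Then $v$ is a unit. Writing $z$ multiplicatively, we obtain from \eqref{eps} that
\[
v(qz)=\alpha(\epsilon(z))^{-1}v(q).
\]

The ring $R[\![q-1]\!]$ is free over $R[\![q^{p^N}-1]\!]$, with basis $q^j$ for $0\le j<p^N$. Write $v=\sum_jq^jv_j$ accordingly. Since $z^{p^N}=1$ on $D$, we get
\[
\bigl(z^j-\alpha(\epsilon(z))^{-1}\bigr)v_j=0\qquad\text{for all }j.
\]
Some $v_j$ is a unit, and for this $j$ we have $\alpha\circ\epsilon=z^{-j}$.

The simple roots form a basis of the character group of $T$. So $\epsilon=\lambda|_D$ for some $\lambda\in\Lambda/p^N\Lambda$, and $\lambda$ is unique by \eqref{DK}. It lies in $\Lambda_N$ because its image $a$ is regular.
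\end{proof}

\begin{prop}\label{ord}
Suppose that $N\ge2$ and that $X_k$ is ordinary. Then $\lambda\mapsto\sE_\lambda$ induces a bijection from $\Lambda_N/W$ to the set of isomorphism classes of dormant $G$-opers of level $M$ on $X$. Likewise, $\lambda\mapsto\widehat\sE_\lambda$ is a bijection from $\Lambda_N$ to the corresponding set of generic Miura opers.
\end{prop}

\begin{proof}
We first show that a dormant oper of level $M$ is constant. This holds over $k$ by Lemma \ref{closed}, and we proceed through successive quotients of $R$. Let $R'$ be a quotient of $R$ and $I\subset R'$ an ideal of length one. Suppose that the $U$-bundle is trivialized over $R'/I$.

Lift this trivialization on an affine open cover. The transition functions define a cocycle $\gamma$ with values in $\fu\otimes\cO_{X_k}\otimes I$. The connection matrix is constant modulo $I$, so it has a constant lift. Comparing the local connection matrices with this lift shows that $\partial\gamma+[\bar x,\gamma]$ is a coboundary. The derivation $\partial$ acts as zero on $H^1(X_k,\cO)$, because $d:H^1(\cO)\to H^1(\Omega)$ vanishes on a smooth proper curve. So the class of $\gamma$ lies in
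\[
(\fu\cap\ker\ad\bar x)\otimes H^1(X_k,\cO)\otimes I .
\]
By Lemma \ref{closed}, $\ker\ad\bar x$ is conjugate to $\ft$, so it meets $\fu$ trivially. Hence the $U$-bundle is trivial over $R'$.

The oper is thus given by some $x\in f+\fb(R)$. The action map $G\times\ft\to\g$ is smooth at pairs whose second entry is regular. Therefore $x=\Ad(g)a$ with $g\in G(R)$ and $a\in\ft(R)$ regular. By Lemma \ref{reg}(ii), we may change the trivialization by an element of $U(R)$ so that $x=f+a$. By Lemma \ref{rigid}, the oper is then some $\sE_\lambda$.

Next we compare two such opers. An isomorphism $\sE_\lambda\cong\sE_{\lambda'}$ yields $g\in G(R)$ with $g\sP_\lambda=\sP_{\lambda'}$. Then $\Ad(g)a=a'$, so $g\in\dot wT(R)$ by Lemma \ref{reg}(i). Hence $\lambda'=w\lambda$.

Conversely, suppose that $\lambda'=w\lambda$. Lemma \ref{reg}(ii) gives $n_{a'}\dot w=un_a\tau$ with $u\in U(R)$ and $\tau\in T(R)$. Since $\tau\sP_\lambda=\sP_\lambda$, the element $u$ is an isomorphism $\sE_\lambda\to\sE_{\lambda'}$.

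Finally, a dormant generic Miura oper has a canonical trivialization with $x=f+a$ (cf.~\S\ref{constant}). The element $a$ is regular by Lemma \ref{closed}, since $\ad x$ and $\ad a$ have the same characteristic polynomial. By Lemma \ref{rigid}, the Miura oper is $\widehat\sE_\lambda$ for a unique $\lambda$.
\end{proof}

\subsection{The case of supersingular curves}

\begin{prop}\label{ss}
Suppose that $N\ge2$ and that $X_k$ is supersingular. Then $X$ has no dormant generic Miura $G$-oper of level $M$. If $X$ has a dormant $G$-oper of level $M$, then $G=\PGL_p$ and $N=2$.
\end{prop}

\begin{proof}
By diagonal reduction and base change, we may assume that $R=k$ and $M=N$. By Lemma \ref{closed}, a dormant oper is given by a homomorphism $\epsilon:X[F^N]\to G$ with $x=d\epsilon(\partial)\in f+\fb$.

The group algebra of $X[F^N]$ is the coordinate ring of its Cartier dual, which is the kernel of the iterated Verschiebung $V^N$. The subalgebra belonging to $X[F]$ contains $\partial$, and its inclusion is induced by $V^{N-1}:X^{(N)}\to X^{(1)}$. Since $X$ is supersingular, this morphism is purely inseparable of degree $p^{N-1}$. So $\partial=\theta^{p^{N-1}}$ for some $\theta$ in the group algebra. As $\partial^p=0$, the element $\theta$ is nilpotent.

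Let $E$ be a representation of $X[F^N]$ on which $\partial$ is nonzero. Then $\theta$ has a Jordan block of size greater than $p^{N-1}$ on $E$. Hence
\begin{equation}\label{jordan}
\dim E>p^{N-1}\qquad\text{and}\qquad\dim\ker(\partial|_E)\ge p^{N-1}.
\end{equation}
Take $E=\g$. If $p>h$, then (K1) gives $\ell\ge p^{N-1}$, contradicting $\ell<h<p$. So $p=h$. Now $p^2-1>p^{N-1}$ forces $N=2$.

For a Miura $\PGL_p$-oper, $\epsilon$ takes values in $B^-$, which lifts to a subgroup of $\GL_p$. We may then take $\dim E=p$, and this contradicts \eqref{jordan}.
\end{proof}

\begin{lemma}\label{theta}
Every supersingular elliptic curve $X/k$ carries a dormant $\PGL_p$-oper of level $2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the origin. The theta group of $\cO(p\sigma)$ gives a projective representation $\epsilon$ of $X[p]=X[F^2]$ on the $p$-dimensional space $H^0(X,\cO(p\sigma))$. Since $\cO(p\sigma)=F^*\cO(\sigma)$, the element $d\epsilon(\partial)$ is represented, up to sign, by the derivation $\partial$ acting on rational functions. This operator is nilpotent, and its kernel $H^0(X^{(1)},\cO(\sigma))$ is a line. So $d\epsilon(\partial)=f$ in a suitable basis, and $\epsilon$ defines the required oper.
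\end{proof}

\subsection{Diagonal reduction and lifting}

\begin{thm}\label{diag}
Assertion {\rm(iii)} of Theorem \ref{C} holds. For generic Miura opers, diagonal reduction is always bijective.
\end{thm}

\begin{proof}
Suppose that $X_k$ is ordinary. A solution of \eqref{eigen} is horizontal for $\sP_\lambda$ at level $M$ over $R$, and its reduction is horizontal for $\sP_\lambda$ at level $N$ over $R/pR$. So diagonal reduction preserves the parameter $\lambda$, and it is bijective by Proposition \ref{ord}.

Suppose that $X_k$ is supersingular. If $L=1$, diagonal reduction is the identity. If $L>1$, then by Proposition \ref{ss} its source and target are empty outside the exceptional case.

It remains to treat $G=\PGL_p$, $R=\mathbb W_2(k)$ and $M=1$. The target is nonempty by Lemma \ref{theta}. So we may assume that the source is nonempty, and we show that the map is not injective. There is an exact sequence
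\begin{equation}\label{units}
0\to\cO_{X_k^{(1)}}\xrightarrow{\ \phi\mapsto1+p\phi\ }(\cO^\nabla)^\times\to\cO^\times_{X_k^{(2)}}\to1 .
\end{equation}
Here surjectivity holds because $p^2$-th powers lie in $\cO^\nabla$. By Tsen's theorem, it follows that $H^2((\cO^\nabla)^\times)=0$. So a dormant $\PGL_p$-oper on $X$ lifts to a dormant $\GL_p$-oper $\cF$.

Put $\cL:=\cF/\cF^1$. As in Proposition \ref{border}, we have $\cF_k=F^*F_*\cL_k$. A local function $\phi$ on $X_k$ acts on $F_*\cL_k$, and so defines a horizontal endomorphism $m_\phi$ of $\cF_k$. This endomorphism preserves the flag and acts as $\phi$ on $\cL_k$.

Let $(\phi_{ij})$ represent a nonzero class in $H^1(X_k,\cO)$, and twist $\cF$ by the cocycle $1+p\,m_{\phi_{ij}}$. The result is a dormant oper $\cF'$. It has the same diagonal reduction as $\cF$, because the cocycle is trivial modulo $p$. Its rank one quotient is $\cL\otimes\mathcal Q$, where $\mathcal Q$ is the nontrivial line bundle with cocycle $1+p\phi_{ij}$.

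Suppose that $\cF$ and $\cF'$ define isomorphic $\PGL_p$-opers. Then they differ by a class $\beta\in H^1((\cO^\nabla)^\times)$, whose underlying line bundle must be $\mathcal Q$. The image of $\beta$ in $\Pic(X_k^{(2)})$ becomes trivial on $X_k$. It is therefore trivial, since $X_k$ is supersingular. By \eqref{units}, $\beta$ comes from $H^1(X_k^{(1)},\cO)$. But this group maps to zero in $H^1(X_k,\cO)$, again by supersingularity. So $\mathcal Q$ is trivial, a contradiction.
\end{proof}

\subsection{The moduli space at higher level}

Let $\cI_N\to\Mell^{\mathrm{ord}}$ be the $(\ZZ/p^N\ZZ)^\times$-torsor of isomorphisms $X[F^N]\cong\mu_{p^N}$. By a theorem of Igusa, it is connected (cf.~\cite[\S12.6]{KM}).

\begin{thm}\label{higher}
Suppose that $p>h$ and $N\ge2$. Then
\[
\Op_{G,N}\cong\cI_N\times^{(\ZZ/p^N\ZZ)^\times}(\Lambda_N/W),
\]
and Theorem \ref{D} holds.
\end{thm}

\begin{proof}
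After a choice of $\delta$, the objects of $\Op_{G,N}$ are the homomorphisms $\epsilon:X[F^N]\to G$ with $d\epsilon(\partial)\in f+\fv$ (cf.~Lemma \ref{normal} and \S\ref{levels}). So $\Op_{G,N}$ is affine and of finite type over $\Mell$. By Proposition \ref{ss}, it lies over the ordinary locus.

The construction of $\sE_\lambda$ makes sense over $\cI_N$. It gives an equivariant morphism
\[
\cI_N\times(\Lambda_N/W)\to\cI_N\times_{\Mell}\Op_{G,N}.
\]
By Proposition \ref{ord}, this morphism is bijective on points with values in artinian local $k$-algebras with residue field $k$. So it is \'etale and bijective on $k$-points, and hence an isomorphism. Since $W$ acts freely on $\Lambda_1$, the degree of the covering is $\sharp(\Lambda_N/W)=p^{\ell(N-1)}C(1)$.

The connected components correspond to the orbits of $(\ZZ/p^N\ZZ)^\times$ on $\Lambda_N/W$. We count them by Burnside's lemma. If $c\lambda=w\lambda$ for some $\lambda\in\Lambda_N$, then $c^{\sharp W}=1$. So only elements $c$ whose order $d$ divides $p-1$ can have fixed points. There are $\varphi(d)$ elements of each such order. By Lemma \ref{sieve}, each of them fixes $C(\zeta_d)$ classes in $\Lambda_1/W$.

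Let $W\mu$ be one of these classes, and let $w$ be the unique element with $w\mu=c\mu$. The fixed classes above $W\mu$ correspond to the lifts of $\mu$ to $\Lambda/p^N\Lambda$ that are fixed by $cw^{-1}$. This automorphism has order prime to $p$, so its fixed submodule is a free direct summand that reduces onto the fixed space in $\Lambda/p\Lambda$.

We find the rank of this summand as in Springer's theory of regular elements \cite{Spr}. The map $\chi:\ft\to\fc$ is \'etale at $\mu$, and it intertwines $cw^{-1}$ with the map $(u_i)\mapsto(c^{d_i}u_i)$. Comparing fixed tangent vectors shows that the rank is $m(d)$. So $c$ has $C(\zeta_d)\,p^{(N-1)m(d)}$ fixed points on $\Lambda_N/W$. Summing over $c$ and dividing by $p^{N-1}(p-1)$ gives the formula in Theorem \ref{D}.

If there is only one orbit, then $p^{\ell(N-1)}$ divides $p^{N-1}(p-1)$, so $\ell=1$. For $\ell=1$ we have $\Lambda_N/W=(\ZZ/p^N\ZZ)^\times/\{\pm1\}$, which is a single orbit.
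\end{proof}

\end{document}
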